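\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\NTIME}{\mathsf{NTIME}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\GapCode}{\textsc{GapCode}}
\newcommand{\eps}{\varepsilon}

\title{Unconditional Inapproximability of Zero-Error Codes\\
{\Large\em or: Independent Sets in $G^k$ Take Time $N^k$}}
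\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a polynomial lower bound on the time needed to approximate a classical $\NP$-hard problem, without any complexity assumption. The problem is Shannon's: given the confusability graph $G$ of a channel, determine the size $\alpha(G^k)$ of the largest zero-error code of length $k$. Our main theorem is the following.
\begin{itemize}
\item For every $k\ge2$ and $\eps\in(0,1)$ there is $\delta>0$ such that no algorithm running in time $O(N^{k-\eps})$ approximates $\alpha(G^k)$ within a factor of $N^{\delta}$ on $N$-vertex graphs of maximum degree $N^{\eps}$. This holds on the word RAM, even for nondeterministic algorithms, and for these the exponent $k$ is optimal.
\end{itemize}

The proof has two parts. We build short PCPs whose queries factor over $k$ blocks of the randomness. We then show that the $N^k$-vertex consistency graph of such a PCP can be simulated by the $k$-th strong power of a graph on little more than $N$ vertices. The nondeterministic time hierarchy, in a version that tolerates advice, gives the lower bound.
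\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{$k$-th strong power} $G^k$ of a graph $G$ has as vertices the words of length $k$ over $V(G)$. Two distinct words are adjacent if their letters are equal or adjacent in every position. When the edges of $G$ join the letters that a noisy channel may confuse, an independent set in $G^k$ is a code of length $k$ that can be decoded with no error at all. Shannon~\cite{Sha56} introduced these codes and the capacity $\sup_k\alpha(G^k)^{1/k}$. The usual way to bound the capacity from below is to exhibit a large code of some small length.

For fixed $k$, finding a largest code is an $\NP$ optimization problem. It is $\NP$-hard to approximate within $N^{1-\eps}$, where $N=|V(G)|$. This follows from the hardness of independent set~\cite{Has99,Zuc07} and the inequalities $\alpha(G)^k\le\alpha(G^k)\le\alpha(G)N^{k-1}$. Like the other inapproximability results that come from the PCP theorem~\cite{FGLSS96,AS98,ALMSS98}, this statement is conditional. By itself it does not exclude even a linear-time algorithm. The distinction matters: several standard hypotheses of fine-grained complexity were refuted in 2026 (see~\cite{AW26} and the discussion in~\cite{BM26}).

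Proving superlinear lower bounds for natural problems in $\NP$ without assumptions is a long-standing challenge. Hierarchy theorems provide hard languages, and hence artificial hard gap problems, but it has rarely been possible to transfer their hardness to a problem of independent interest. Grandjean~\cite{Gra90}, building on~\cite{PPST83}, obtained a barely superlinear bound for an $\NP$-complete problem on multitape Turing machines. Polynomial bounds are known for pebble games and intersection problems for automata~\cite{AIK84,Ber13,SW15}. Very recently, Balasubramanian and Majumdar added a central problem of program analysis to this list.

\begin{theorem}[\cite{BM26}]
For every $\eps>0$, pushdown reachability on inputs of size $N$ cannot be decided by a deterministic multitape Turing machine in time $O(N^{2-\eps})$.
\end{theorem}

All these results concern exact decision problems and deterministic machines. They leave open whether one can prove, with no assumption, that \emph{approximating} a natural $\NP$-hard problem takes superlinear time.

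\subsection{Our results}

We prove such a bound for zero-error codes of every fixed length $k\ge2$, with the optimal exponent for nondeterministic time. Let $\GapCode_k(\eps,\delta)$ be the following promise problem. The input is an integer $\tau\ge1$ and a graph $G$ on $N\ge2$ vertices with maximum degree at most $N^{\eps}$, given by adjacency lists. It is a yes-instance if $\alpha(G^k)\ge\tau$ and a no-instance if $\alpha(G^k)\le\tau/N^{\delta}$.

\begin{theorem}\label{thm:main}
For every integer $k\ge2$ and every $\eps\in(0,1)$ there is $\delta>0$ such that no nondeterministic word RAM solves $\GapCode_k(\eps,\delta)$ in time $O(N^{k-\eps})$.
\end{theorem}

In particular, no deterministic algorithm with this running time outputs a number $z$ with $\alpha(G^k)/N^{\delta}<z\le\alpha(G^k)$. Already for $k=2$ the bound is nearly quadratic in the input length. Because the theorem covers nondeterministic algorithms, it also limits the ways in which codes can be described. For any fixed method of certifying codes, there are channels for which a code of even $N^{-\delta}$ times the optimal size cannot be certified in time $O(N^{k-\eps})$.

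The exponent $k$ cannot be raised, and $\delta$ must tend to zero with $\eps$ (Proposition~\ref{prop:upper}). The theorem says nothing about randomized algorithms, or about the Shannon capacity itself.

\subsection{Rectangular PCPs in many dimensions}

Bhangale, Harsha, Paradise and Tal~\cite{BHPT20} call a PCP \emph{rectangular} if the proof is a matrix and, apart from a short shared string, the coins split into one part that selects the rows of the queries and one that selects the columns. We need a $k$-dimensional version. The proof is a short list of arrays indexed by $Y^k$. The verifier draws $y\in Y^k$ and a short \emph{seed}. The $i$-th coordinate of each query depends only on $y_i$ and the seed, and the acceptance predicate depends only on the seed.

Such a verifier performs about $|Y|^k$ tests, yet it can be written down in space about $|Y|$. We construct one for nondeterministic time $T$ in which $|Y|^k$ is at most $T^{1+\eta}$, there are at most $T^{\eta}$ seeds, and the soundness error is an inverse polynomial in $T$. Here $\eta>0$ is an arbitrarily small constant. Theorem~\ref{thm:pcp} gives the precise statement.

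\subsection{From rectangular PCPs to zero-error codes}

The reduction of Feige, Goldwasser, Lov\'asz, Safra and Szegedy~\cite{FGLSS96} turns a PCP into a graph whose independence number is proportional to the acceptance probability of the best proof. For a rectangular PCP, the vertex set of this graph is a product $X_1\times\dots\times X_k$, and its edge set is a union of few products of relations. We call such a graph a \emph{box graph}.

A strong product is essentially a \emph{single} product of relations, and that is the obstacle. If we merge the boxes separately in each coordinate, then different coordinates may use different boxes, and false edges appear. The $k$ letters of a word must somehow agree on which box is being tested.

\paragraph{Warm-up: a graph and its complement.}
Let $F$ be a random graph on a set of $L$ labels. The pairs $(\ell,\ell)$ form an independent set in the strong product of $F$ with its complement. On the other hand, an independent set in this product has only $\polylog(L)$ elements off the diagonal. A large code is therefore forced to put the same label in both positions.

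\paragraph{The reduction.}
We attach a label to every letter, and we colour the pairs of labels pseudorandomly. Some colours act as in the warm-up, and force almost every word of a large code to carry the same label in all $k$ positions. Each of the other colours names a box. When two such words are compared, all positions see the same pair of labels, so all positions test the same box. The outcome is a graph $G$ on little more than $|Y|$ vertices for which $\alpha(G^k)$ is, up to a small error, a known multiple of the independence number of the box graph.

An algorithm for $\GapCode_k$ with running time $N^{k-\eps}$ would then decide every language of nondeterministic time $T$ in polynomially less time. The colouring is not explicit, but it is described by $\polylog(T)$ bits that depend only on the input length. The hierarchy theorem of Fortnow and Santhanam~\cite{FS16} tolerates this much advice.

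\subsection{Constructing the PCPs}

We use low-degree polynomials in a constant number $m$ of variables, in the tradition of~\cite{BFLS91}. The construction is arranged so that the verifier never needs to know where in the proof it is looking.
\begin{enumerate}
\item We write a computation as an $m$-dimensional table. The table is correct if every axis-parallel line passes a test, and the test depends only on the direction of the line.
\item We encode the table by a polynomial. This gives a robust verifier that reads one axis-parallel plane.
\item We compose with an assignment tester. Every query is now a random point with two of its coordinates overwritten by constants. Such queries factor over any partition of the coordinates into $k$ blocks.
\item We reduce the error by a walk on a product of expanders, one for each block.
\end{enumerate}

\subsection{Related work}

\paragraph{PCPs with structured queries.}
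Rectangular PCPs were defined and constructed in dimension two in~\cite{BHPT20}, by composing a rectangular robust PCP with an arbitrary PCP of proximity. We use the same notion and the same composition scheme. We give a direct construction because we need $k$ dimensions and predicates that depend on the seed alone. Rectangular PCPs of proximity appear in~\cite{CHLR23}, and PCPs whose queries are projections of the coins in~\cite{BV14}. In these works, as in~\cite{Wil13,AC19}, short PCPs and the nondeterministic time hierarchy are combined with a fast algorithm to prove non-uniform lower bounds. We use them to show that a fast algorithm does not exist.

\paragraph{Lower bounds from hierarchy theorems.}
The bounds in~\cite{SW15,BM26} describe a long computation by several small automata, each of which holds part of an address. We also divide addresses among $k$ components. Those reductions create no gap and start from deterministic time.

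\paragraph{Powers of random graphs.}
Alon and Orlitsky~\cite{AO95} used random graphs to show that $\alpha(G^2)$ can be exponentially larger than $\alpha(G)$. Alon and Lubetzky~\cite{AL06} obtained a similar jump at any prescribed power $k$, by deleting, for each pair of labels, the edge in one of $k$ randomly chosen positions. Our position colours are their gadget, and our bound on unaligned words follows their argument. We add the box colours, which let the gadget carry an arbitrary box graph, and we use limited independence to make the description short.

\subsection{Organization}

\begin{description}
\item[Preliminaries (Section~\ref{sec:prelim}).] We fix the model and define rectangular systems and box graphs.
\item[The lower bound (Sections~\ref{sec:main} and~\ref{sec:power}).] We derive Theorem~\ref{thm:main} from the PCP and from a simulation of box graphs by strong powers, and then prove the simulation.
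\item[The PCP (Sections~\ref{sec:lines}--\ref{sec:final}).] We carry out the four steps listed above.
\end{description}

\section{Rectangular systems and box graphs}\label{sec:prelim}

\paragraph{Notation.}
Logarithms are to base $2$. We write $\dist$ for relative Hamming distance. For a tuple $x$, we write $x[a{:=}s]$ for the tuple obtained by setting coordinate $a$ to $s$.

\subsection{The model and the hierarchy theorem}

Algorithms run on a word RAM with words of logarithmic length and the usual instructions. A nondeterministic algorithm solves a promise problem if it has an accepting run on every yes-instance and none on any no-instance. The classes $\NTIME$ refer to multitape Turing machines. A nondeterministic RAM with running time $t\ge n$ can be simulated by a nondeterministic multitape machine in time $t\cdot\polylog(t)$~\cite{GS89}.

\begin{theorem}[Fortnow and Santhanam~\cite{FS16}]\label{thm:FS}
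Let $1\le d<d'$ be constants and let $t=o(n^d)$ be time-constructible. Some language in $\NTIME(n^d)$ is not in $\NTIME(t)/n^{1/d'}$.
\end{theorem}

\subsection{Rectangular systems}

We work with the verifier for one fixed input, written out explicitly.

\begin{definition}[Rectangular system]
A \emph{$k$-rectangular system} with side $Y$, $q$ queries and overhead $\Delta$ consists of a set of seeds $[S]$, with $S\le\Delta$, and the following data for each seed $\rho$:
\begin{itemize}
\item a predicate $D_\rho\colon\bits^q\to\bits$;
\item for each $j\in[q]$, a table number $p_{\rho,j}\in[\Delta]$ and maps $\varphi_{\rho,j,1},\dots,\varphi_{\rho,j,k}\colon Y\to Y$, each at most $\Delta$-to-one.
\end{itemize}
A \emph{proof} is a function $\pi\colon[\Delta]\times Y^k\to\bits$. The test $(y,\rho)\in Y^k\times[S]$ reads the $q$ bits
\[
\pi\bigl(p_{\rho,j};\ \varphi_{\rho,j,1}(y_1),\dots,\varphi_{\rho,j,k}(y_k)\bigr),\qquad j\in[q],
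\]
and accepts if they satisfy $D_\rho$. The \emph{value} $\val$ of the system is the largest fraction of tests that accept a single proof.
\end{definition}

A system is represented by the tables of its predicates and maps.

\subsection{Box graphs}

\begin{definition}[Box graph]
A \emph{box graph} $\cB$ with sides $X_1,\dots,X_k$ and $E$ boxes is given by relations $R_{e,i}\subseteq X_i\times X_i$ for $e\in[E]$ and $i\in[k]$. Its vertex set is $X_1\times\dots\times X_k$. Vertices $x$ and $x'$ are adjacent if there is an $e$ such that $(x_i,x'_i)\in R_{e,i}$ for all $i$. We require that transposing all $k$ relations of a box gives another box in the list, so that adjacency is symmetric. The box graph has \emph{degree} at most $\Delta$ if, in each $R_{e,i}$, each element has at most $\Delta$ partners.
\end{definition}

A box graph may have loops, and an independent set may not contain a looped vertex. A box graph is represented by the lists of its relations.

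\section{From rectangular PCPs to the lower bound}\label{sec:main}

We first state the two main ingredients. They are proved in Sections~\ref{sec:final} and~\ref{sec:power}, respectively.

\begin{theorem}[Rectangular PCP]\label{thm:pcp}
For every $k\ge2$ there is a constant $c$ with the following property. Let $m$ be a positive multiple of $2k$ and let $\cL\in\NTIME(n^{m-1})$. There are a constant $\sigma\in(0,1]$ and a deterministic algorithm that, for all large $n$, maps each $w\in\bits^n$ in time $n^{m/k+c}$ to a $k$-rectangular system with
\[
n^{m/k}\le|Y|\le n^{m/k+1},\qquad q\le c\log n,\qquad \Delta\le n^c .
\]
The system has value $1$ if $w\in\cL$ and value at most $n^{-\sigma}$ otherwise.
\end{theorem}

The important point is that $c$ does not depend on $m$.

\begin{theorem}[Simulation by a strong power]\label{thm:sim}
For every $k\ge2$ there is a constant $C$ with the following property. For all integers $E\ge1$ and $L\ge\max(E,2)$ there is an advice string of length at most $C\log^3L$. Given this string and any box graph $\cB$ with $E$ boxes, degree at most $\Delta\ge1$ and $k$ sides of size at most $M$, one can compute in time $L^2M\Delta\cdot\polylog(LM)$ a graph $G$ with $L\sum_i|X_i|$ vertices and maximum degree at most $L\Delta$ such that
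\[
k!\,L\,\alpha(\cB)\ \le\ \alpha(G^k)\ \le\ k!\,L\,\alpha(\cB)+C\,E^2L^{3/4}M^k .
\]
\end{theorem}

The two are linked by the reduction of~\cite{FGLSS96}.

\begin{lemma}\label{lem:fglss}
A $k$-rectangular system can be converted, in time $|Y|\cdot(\Delta2^q\log|Y|)^{O(1)}$, into a box graph $\cB$ with $\alpha(\cB)=\val\cdot S|Y|^k$. It has at most $(q\Delta2^q)^2$ boxes and degree at most $\Delta$. One of its sides has size at most $\Delta2^q|Y|$, and the others are equal to $Y$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of pairs $\omega=(\rho,v)$ with $D_\rho(v)=1$. Put $X_1=Y\times\Omega$ and $X_2=\dots=X_k=Y$. A vertex is thus a test $(y,\rho)$ together with a list $v$ of answers that it accepts.

There is one box for each choice of $\omega=(\rho,v)$, $\omega'=(\rho',v')$ and $j,j'\in[q]$ such that $p_{\rho,j}=p_{\rho',j'}$ and $v_j\ne v'_{j'}$. Its $i$-th relation consists of the pairs $(y,y')$ with $\varphi_{\rho,j,i}(y)=\varphi_{\rho',j',i}(y')$. For $i=1$ we tag $y$ with $\omega$ and $y'$ with $\omega'$. The list is closed under transposition, and the degree is at most $\Delta$ because the maps are at most $\Delta$-to-one.

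Two vertices, possibly equal, are adjacent exactly when they assign different values to some position of the proof. Hence the tests that accept a given proof, with their answers, form an independent set. Conversely, an independent set contains at most one vertex per test, and its answers extend to a proof that all these tests accept.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We describe the reduction for a multiple $m$ of $2k$ and a language $\cL\in\NTIME(n^{m-1})$, both to be fixed shortly. The constants $c_1$ and $c_2$ depend only on $k$, and $n$ is large.

On input $w\in\bits^n$, apply Theorem~\ref{thm:pcp} and Lemma~\ref{lem:fglss}. For a suitable integer $c_1$, the resulting box graph $\cB$ has degree at most $n^{c_1}$, sides of size at most $M=n^{c_1}|Y|$, and at most $n^{c_1}$ boxes. Add empty boxes until there are exactly $E=n^{c_1}$. Apply Theorem~\ref{thm:sim} with
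\[
L=n^{4((k+2)c_1+1)}
\]
to obtain a graph $G$. The advice has length $O(\log^3n)$ and depends only on $n$. The error term of Theorem~\ref{thm:sim} is
\[
C\,E^2L^{3/4}M^k=C\,L\,|Y|^k/n .
\]
Put $\tau=k!\,L\,S\,|Y|^k$. If $w\in\cL$, then $\alpha(G^k)\ge\tau$. If $w\notin\cL$, then
\begin{equation}\label{eq:no}
\alpha(G^k)\le\tau\,(n^{-\sigma}+C/n)\le\tau\,n^{-\sigma/2}.
\end{equation}
For a suitable $c_2$, the reduction takes time at most $n^{m/k+c_2}$, the maximum degree of $G$ is at most $n^{c_2}$, and its number $N$ of vertices satisfies $n^{m/k}\le N\le n^{m/k+c_2}$.

Now fix $m$ so large that $\eps m/k\ge kc_2+3$. Then the maximum degree is at most $N^{\eps}$. Moreover,
\[
m/k+c_2\le m-3
\qquad\text{and}\qquad
N^{k-\eps}\le n^{m+kc_2-\eps m/k}\le n^{m-3}.
\]
By Theorem~\ref{thm:FS}, we can fix $\cL\in\NTIME(n^{m-1})$ outside $\NTIME(n^{m-2})/n^{1/m}$. This determines $\sigma$, and we set $\delta=\sigma/(2m)$. Since $N\le n^m$, inequality~\eqref{eq:no} gives $\alpha(G^k)\le\tau/N^{\delta}$ when $w\notin\cL$. So $(G,\tau)$ is an instance of $\GapCode_k(\eps,\delta)$, and it is a yes-instance exactly when $w\in\cL$.

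Suppose that this problem could be solved in nondeterministic time $O(N^{k-\eps})$. Running the reduction and then the algorithm decides $\cL$ on a nondeterministic RAM in time $O(n^{m-3})$ with $O(\log^3n)$ bits of advice. We clock the computation, so that the time bound also holds on wrong advice, and we hardwire the answers on short inputs. Passing to a multitape machine gives $\cL\in\NTIME(n^{m-2})/n^{1/m}$, a contradiction.
\end{proof}

The following upper bounds show in what sense the theorem is tight.

\begin{proposition}\label{prop:upper}
On graphs of maximum degree at most $N^{\eta}$, one can decide whether $\alpha(G^k)\ge\tau$ in nondeterministic time $N^{k+k\eta}\,\polylog(N)$. For $0<\delta\le1$, the problem $\GapCode_k(\eta,\delta)$ can be solved in nondeterministic time $N^{k-\delta+k\eta}\,\polylog(N)$.
\end{proposition}

\begin{proof}
Reject if $\tau>N^k$. Guess $\tau$ distinct words for the first problem, or $\lfloor\tau/N^{\delta}\rfloor+1$ for the second. Sort them, and check that none of the at most $(N^{\eta}+1)^k$ neighbours of any guessed word is in the list.
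\end{proof}

\section{From box graphs to strong powers}\label{sec:power}

In this section we prove Theorem~\ref{thm:sim}. All constants depend only on $k$.

\subsection{A colouring of the pairs of labels}

The \emph{labels} are the elements of $[L]$. We give each unordered pair of distinct labels a colour $\chi(\ell,\ell')$. The colour is either a \emph{position colour} $g\in[k]$ or a \emph{box colour} $e\in[E]$, and we regard these two sets as disjoint.

Let $\iota\in[k]^k$. Two tuples $\lambda,\lambda'\in[L]^k$ are \emph{$\iota$-separated} if there is a $j$ with $\lambda_j\ne\lambda'_j$ and $\chi(\lambda_j,\lambda'_j)\notin[k]\setminus\{\iota_j\}$. A tuple $\lambda$ is \emph{$\iota$-aligned} if $\iota$ is a permutation of $[k]$ and $\lambda_1=\dots=\lambda_k$. Put $B=\lceil8E^2L^{3/4}\rceil$.

\begin{lemma}\label{lem:colour}
There is a colouring $\chi$ that can be evaluated in time $\polylog(L)$ from a description of $O(\log^3L)$ bits and has the following properties.
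\begin{enumerate}
\item[(a)] For every $\iota$, a set of pairwise $\iota$-separated tuples contains only $O(\log^kL)$ tuples that are not $\iota$-aligned.
\item[(b)] For every box colour $e$ and all disjoint sets $U,U'$ of $B$ labels each, there are $\ell\in U$ and $\ell'\in U'$ with $\chi(\ell,\ell')=e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=\lceil C_1\log L\rceil$ for a large constant $C_1$, and fix a prime $P$ between $4kL^2$ and $8kL^2$. Identify the pairs of labels with distinct elements of $\F_P$. Fix a map from $\F_P$ to the colours that sends at least $\lfloor P/2k\rfloor$ elements to each position colour and at least $\lfloor P/2E\rfloor$ elements to each box colour. Colour a pair by evaluating a random polynomial of degree less than $kr^2$ at it and applying this map.

The description has $O(\log^3L)$ bits, and the colours are $kr^2$-wise independent. Each position colour has probability at least $1/(4k)$, and each box colour has probability at least $1/(4E)$. We show that each of (a) and (b) fails with probability at most $1/4$.

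\paragraph{Property (a).}
Call a sequence $\lambda^1,\dots,\lambda^r$ of tuples \emph{regular} if there is a nonempty set $J\subseteq[k]$ such that
\begin{itemize}
\item for $j\notin J$, the label $\lambda^s_j$ does not depend on $s$;
\item the $r$ sets $\{\lambda^s_j:j\in J\}$ are pairwise disjoint;
\item for $j,j'\in J$, whether $\lambda^s_j=\lambda^s_{j'}$ does not depend on $s$.
\end{itemize}

Every family of more than $k^k\,k!\,((2k)^kr)^k$ tuples contains a regular sequence. Indeed, at most $k^k$ tuples have the same set of entries. By the sunflower lemma~\cite{ER60}, the family therefore contains $(2k)^kr$ tuples whose sets of entries are distinct and form a sunflower. Define the pattern of such a tuple by recording, for each coordinate $j$, either the kernel element equal to $\lambda_j$ or, if there is none, the least $j'$ with $\lambda_{j'}=\lambda_j$. There are at most $(2k)^k$ patterns, so $r$ of the tuples share one. They form a regular sequence, with $J$ the set of coordinates whose entries lie outside the kernel. This set is nonempty because the tuples are distinct.

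Now fix $\iota$ and a regular sequence of tuples that are not $\iota$-aligned. Partition $J$ into classes according to equality of entries. For a class $I$, write $\lambda^s_I$ for the common entry and $\iota(I)=\{\iota_j:j\in I\}$. We have $\iota(I)\ne[k]$, since otherwise $I=[k]$, $\iota$ is a permutation, and the tuples are aligned.

The tuples $\lambda^s$ and $\lambda^{s'}$ fail to be $\iota$-separated whenever
\[
\chi(\lambda^s_I,\lambda^{s'}_I)\in[k]\setminus\iota(I)\qquad\text{for every class }I .
\]
Different choices of $\{s,s'\}$ and $I$ involve different pairs of labels. There are fewer than $kr^2$ of these pairs, so their colours are independent. The displayed event thus has probability at least $(4k)^{-k}$, independently for different $\{s,s'\}$.

Taking a union bound over $\iota$ and over the sequence, the probability that some regular sequence of unaligned tuples is pairwise separated is at most
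\[
k^k\,L^{kr}\exp\!\Bigl(-(4k)^{-k}\tbinom r2\Bigr).
\]
This is at most $1/4$ when $C_1$ is large. If no such sequence exists, then (a) holds.

\paragraph{Property (b).}
Fix a box colour $e$ and let $p\ge1/(4E)$ be its probability. Let $Z$ be the symmetric $L\times L$ matrix with zero diagonal whose entry $(\ell,\ell')$ is $\mathbf 1[\chi(\ell,\ell')=e]-p$. Expand $\operatorname{tr}Z^4$ as a sum over closed walks of length four. By $4$-wise independence, a walk through four distinct labels has expectation zero. At most $2L^3$ other walks avoid the diagonal, so $\E\operatorname{tr}Z^4\le2L^3$.

By Markov's inequality and a union bound, with probability at least $3/4$ we have $\|Z\|\le(8EL^3)^{1/4}$ for every $e$. Suppose that this holds and that no pair between $U$ and $U'$ has colour $e$. Then
\[
pB^2=|\mathbf 1_U^{\mathsf T}Z\,\mathbf 1_{U'}|\le\|Z\|\,B ,
\]
so $B\le4E\,(8EL^3)^{1/4}<8E^2L^{3/4}$. This contradicts the definition of $B$.
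\end{proof}

\subsection{Proof of Theorem~\ref{thm:sim}}

The advice is the description of the colouring in Lemma~\ref{lem:colour}. For $i\in[k]$, let $G_i$ be the graph on $[L]\times X_i$ in which, for $\ell<\ell'$, the vertices $(\ell,x)$ and $(\ell',x')$ are adjacent if either
\begin{itemize}
\item $\chi(\ell,\ell')$ is a position colour different from $i$, and $x=x'$; or
\item $\chi(\ell,\ell')$ is a box colour $e$, and $(x,x')\in R_{e,i}$.
\end{itemize}
Vertices with the same label are not adjacent. Let $G$ be the disjoint union of $G_1,\dots,G_k$. The bounds on its size, degree and construction time are immediate.

A word of $G^k$ is a triple $(\iota,\lambda,x)$, whose $j$-th letter is the vertex $(\lambda_j,x_j)$ of $G_{\iota_j}$. Words with different $\iota$ are never adjacent. Call a word \emph{aligned} if $\lambda$ is $\iota$-aligned. For a fixed permutation $\iota$, we reorder the positions and write an aligned word as $(\ell,x)$, with $\ell\in[L]$ and $x\in X_1\times\dots\times X_k$.

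\paragraph{Lower bound.}
Let $\mathcal I$ be an independent set of $\cB$. For each of the $k!$ permutations $\iota$, take all aligned words $(\ell,x)$ with $x\in\mathcal I$. Consider two distinct such words $(\ell,x)$ and $(\ell',x')$ with the same $\iota$ and $\ell\le\ell'$.
\begin{itemize}
\item If $\ell=\ell'$, then $x_i\ne x'_i$ for some $i$, and the letters in $G_i$ are distinct and not adjacent.
\item If $\chi(\ell,\ell')$ is a position colour $g$, then the letters in $G_g$ are distinct and not adjacent.
\item If $\chi(\ell,\ell')$ is a box colour $e$, then adjacency in all positions would put $(x,x')$ in the box $e$. This is impossible because $\mathcal I$ is independent.
\end{itemize}
Hence $\alpha(G^k)\ge k!\,L\,|\mathcal I|$.

\paragraph{Upper bound.}
Let $\mathcal C$ be an independent set of $G^k$. If two words of $\mathcal C$ have the same $\iota$ and the same $x$, then their label tuples are $\iota$-separated. Otherwise their letters would be equal or adjacent in every position. By Lemma~\ref{lem:colour}(a), the number of unaligned words in $\mathcal C$ is therefore $O(k^kM^k\log^kL)$.

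Next fix a permutation $\iota$. For a vertex $x$ of $\cB$, let $\Lambda_x$ be the set of labels $\ell$ such that the aligned word $(\ell,x)$ is in $\mathcal C$. Call $x$ \emph{heavy} if $|\Lambda_x|\ge2B$. We claim that the heavy vertices form an independent set of $\cB$.

Suppose that $x$ and $x'$, possibly equal, are heavy and adjacent. By symmetry, assume that the $B$-th smallest label of $\Lambda_x$ is at most the $B$-th smallest label of $\Lambda_{x'}$. Let $U$ consist of the $B$ smallest labels of $\Lambda_x$, and $U'$ of the $B$ largest labels of $\Lambda_{x'}$. Every element of $U$ is then smaller than every element of $U'$. Let $e$ be a box containing $(x,x')$. Lemma~\ref{lem:colour}(b) gives $\ell\in U$ and $\ell'\in U'$ with $\chi(\ell,\ell')=e$. The words $(\ell,x)$ and $(\ell',x')$ are adjacent, a contradiction.

So $\mathcal C$ has at most $L\,\alpha(\cB)+2BM^k$ aligned words for each permutation. Adding up,
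\[
|\mathcal C|\le k!\,L\,\alpha(\cB)+O\bigl((B+\log^kL)\,M^k\bigr)=k!\,L\,\alpha(\cB)+O(E^2L^{3/4}M^k).
\tag*{\qed}
\]

\section{From computations to constraints on lines}\label{sec:lines}

We turn to Theorem~\ref{thm:pcp}. From now on, fix $m\ge3$, a language $\cL\in\NTIME(n^{m-1})$ and an input $w\in\bits^n$, where $n$ is sufficiently large in terms of $m$ and $\cL$. The notation $\poly(n)$ stands for a power of $n$ whose exponent is an \emph{absolute} constant. Constants that depend on $m$ or $\cL$, and powers of $\log n$, are absorbed into one extra factor of $n$.

\begin{fact}[\cite{Tou01,FLMV05}; see also~\cite{Wil13}]\label{fact:cook}
There is a $3$-CNF formula $\psi_w$ that is satisfiable if and only if $w\in\cL$, and whose variables and clauses are numbered by integers below $n^{m-1}\polylog(n)$. Its $j$-th clause can be computed from $j$ in time $\polylog(n)$, given random access to $w$.
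\end{fact}

Let $h$ be the power of two with $n\le h<2n$, let $H$ be a set of size $h$, and put $T=h^m$. By repeating a clause and adding unused variables, we may assume that the clauses and the variables of $\psi_w$ are both numbered $0,\dots,T-1$. A circuit of size $\poly(n)$ maps $j$ to the $j$-th clause. A \emph{line in direction $a$} is a set of points obtained by fixing all coordinates except the $a$-th.

\begin{lemma}\label{lem:lines}
In time $\poly(n)$ one can compute an integer $u=O(\log n)$ and Boolean circuits $C_1,\dots,C_m$, each with $hu$ inputs, with the following property. We have $w\in\cL$ if and only if there is a table $A\colon H^m\to\bits^u$ such that, for every $a$, the circuit $C_a$ accepts the restriction of $A$ to every line in direction $a$.
\end{lemma}

\begin{proof}
We express consistency as an equality of two multisets, as in offline memory checking~\cite{BEGKN94}, and we verify that equality by routing, as in~\cite{PS94}.

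A \emph{token} is either a number in $\{0,\dots,T-1\}$ or a triple (variable, stamp, bit), where stamps lie in $\{0,\dots,3T\}$. Each entry of $A$ is a \emph{record} that contains a number $j<T$, bits $z_0,\dots,z_3$, stamps $t'_0,\dots,t'_3$, and lists $Z_0,\dots,Z_{2m-1}$ of five tokens each. Let $v_1,v_2,v_3$ be the variables of clause $j$, and put $v_0=j$, $t_0=0$ and $t_s=3j+s$ for $s=1,2,3$. The record is \emph{valid} if
\begin{enumerate}
\item the values $z_1,z_2,z_3$ for $v_1,v_2,v_3$ satisfy clause $j$;
\item $t'_s<t_s$ for $s=1,2,3$;
\item $Z_0$ consists of $j+1\bmod T$ and the four triples $(v_s,t_s,z_s)$;
\item $Z_{2m-1}$ consists of $j$ and the four triples $(v_s,t'_s,z_s)$.
\end{enumerate}
We say that the record \emph{emits} the tokens of $Z_0$ and \emph{absorbs} those of $Z_{2m-1}$.

Let $(a_1,\dots,a_{2m-1})=(1,2,\dots,m,\dots,2,1)$. The circuit $C_a$ checks that all records on its line are valid. For each $s$ with $a_s=a$, it also checks that the lists $Z_{s-1}$ on the line and the lists $Z_s$ on the line contain the same multiset of tokens. It has size $\poly(n)$.

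\paragraph{Soundness.}
If all checks pass, then over the whole table the emitted and absorbed multisets are equal. The multiset of the $T$ numbers $j$ is then invariant under adding $1$ modulo $T$, so each $j$ occurs exactly once. Hence for each variable $v$ exactly one triple $(v,0,z)$ is emitted. Assign to $v$ this value $z$.

A record that emits $(v,t,z)$ with $t>0$ absorbs $(v,t',z)$ for some $t'<t$, and that token must be emitted somewhere. By induction on the stamp, every emitted triple carries the value assigned to its variable. So the assignment satisfies every clause.

\paragraph{Completeness.}
Given a satisfying assignment, place the numbers $j$ in the table in any order and set the bits according to the assignment. For each variable $v$, order its emitted triples by stamp. Let each occurrence of $v$ in a clause absorb the preceding triple, and let record $v$ absorb the last one. The emitted and absorbed multisets are now equal, so they differ by a permutation of $H^m\times[5]$.

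By K\"onig's edge-colouring theorem, every permutation of a product $X\times X'$ is a composition of three permutations, of which the first and last preserve the $X'$-coordinate and the middle one preserves the $X$-coordinate. Apply this with $X=H$ and $X'=H^{m-1}\times[5]$, and then recursively to the middle permutation, until $H\times[5]$ is reached. The result is a sequence of $2m-1$ steps, where step $s$ moves tokens only within lines in direction $a_s$. These steps define $Z_1,\dots,Z_{2m-2}$.
\end{proof}

\section{A robust verifier that reads one plane}\label{sec:robust}

\subsection{Arithmetization}

Let $K$ be the power of two with $32m\le K<64m$. Let $\F$ be the field with $Kh$ elements, and identify $H$ with a subset of $\F$. A vector-valued polynomial over $\F$ has \emph{low degree} if it has degree at most $2h$ in each variable.

For each $a$, take one variable for each input and each gate of $C_a$. There is a list $Q_a$ of $\poly(n)$ polynomials of degree at most two such that $Q_a(V)=0$ if and only if $V$ is Boolean and lists the values in an accepting computation of $C_a$. We group the input part of $V$ into blocks $V_\eta\in\F^u$, one for each $\eta\in H$.

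We consider functions with values in $\F^U$, where $U=\poly(n)$. A value has the following parts:
\begin{itemize}
\item $A\in\F^u$;
\item for each $a$, an assignment $V_a$ to the variables of $Q_a$, with input blocks $V_{a,\eta}$;
\item for each ordered pair $a\ne b$, a vector $W_{a,b}$ with one entry for each polynomial in $Q_a$.
\end{itemize}
A function $\F\to\F^U$ is \emph{$a$-good} if
\begin{enumerate}
\item[(G1)] $V_a$ is constant;
\item[(G2)] $A(\eta)=V_{a,\eta}$ for all $\eta\in H$;
\item[(G3)] $W_{b,a}(\eta)=0$ for all $\eta\in H$ and all $b\ne a$;
\item[(G4)] $Q_a(V_a)=\sum_{b\ne a}W_{a,b}$ at every point of $\F$.
\end{enumerate}
A line of $\F^m$ in direction $a$ is \emph{good} for $\Phi\colon\F^m\to\F^U$ if the restriction of $\Phi$ to it, as a function of the $a$-th coordinate, is $a$-good. Conditions (G3) and (G4) are a form of the zero-on-subcube test of~\cite{BS08}.

\begin{lemma}\label{lem:arith}
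If $w\in\cL$, then there is a low-degree $\Phi$ for which all lines are good. If there is a low-degree $\Phi$ for which more than half of the lines in each direction are good, then $w\in\cL$.
\end{lemma}

\begin{proof}
Let $w\in\cL$. Extend the table $A$ of Lemma~\ref{lem:lines} to a polynomial of degree less than $h$ in each variable. For each $a$, the computations of $C_a$ on the lines of $H^m$ in direction $a$ define a function of the other $m-1$ coordinates. Let $V_a$ be its extension of degree less than $h$ in each of these variables. Then (G1) holds. The two sides of (G2) are polynomials of degree less than $h$ in each of the other coordinates and agree on $H^{m-1}$, so they are equal.

The polynomial $Q_a(V_a)$ has low degree and vanishes on $H^{m-1}$. Divide it successively by $\prod_{\eta\in H}(x_b-\eta)$ for $b\ne a$. No individual degree increases. The remainder has degree less than $h$ in each variable and vanishes on $H^{m-1}$, so it is zero. Thus $Q_a(V_a)=\sum_{b\ne a}W_{a,b}$, where $W_{a,b}$ has low degree and vanishes whenever $x_b\in H$. This gives (G3) and (G4).

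For the second statement, note that (G1)--(G4) amount to a list of equations. Each says that a fixed polynomial in the $m-1$ coordinates specifying the line is zero, and this polynomial has degree at most $4h$ in each variable. If it is not the zero polynomial, it vanishes on at most a $4hm/|\F|\le1/8$ fraction of the lines. So all lines are good.

Now let $x\in H^m$. Condition (G3) in direction $b$ gives $W_{a,b}(x)=0$, and then (G4) gives $Q_a(V_a(x))=0$. By (G1) and (G2), the values $A(x[a{:=}\eta])$ for $\eta\in H$ are Boolean and are accepted by $C_a$. By Lemma~\ref{lem:lines}, $w\in\cL$.
\end{proof}

\subsection{The plane test}

\begin{theorem}[Viderman~\cite{Vid15}, extending~\cite{BS06}]\label{thm:tensor}
Let $\mathcal R$ be a linear code of relative distance $\mu$ over a finite field, and let $m\ge3$. For every word $f$ of the same length as $\mathcal R^{\otimes m}$, the expected distance from $\mathcal R^{\otimes(m-1)}$ of the restriction of $f$ to a uniformly random axis-parallel hyperplane is at least $\frac{\mu^m}{2m^2}\dist(f,\mathcal R^{\otimes m})$.
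\end{theorem}

Identify $\F^U$ with the degree-$U$ extension of $\F$. Let $\mathcal R$ be the Reed--Solomon code of degree $2h$ over this extension, with evaluation set $\F$. Its relative distance is $1-2/K$, and its tensor powers consist of the low-degree polynomials. Applying Theorem~\ref{thm:tensor} $m-2$ times gives a constant $\kappa\in(0,1]$, depending only on $m$, such that every $g\colon\F^m\to\F^U$ satisfies
\begin{equation}\label{eq:plane}
\E_{\text{plane}}\ \dist\bigl(g|_{\text{plane}},\mathcal R^{\otimes2}\bigr)\ \ge\ \kappa\cdot\dist\bigl(g,\mathcal R^{\otimes m}\bigr).
\end{equation}
The expectation is over a uniformly random axis-parallel two-dimensional plane.

Fix an explicit $\F_2$-linear code $\Enc\colon\F^U\to\bits^{U'}$ with $U'=\poly(n)$ and relative distance at least an absolute constant $\beta>0$~\cite{Jus72}. Let $\Gamma_a$ be a circuit that accepts a function $\F^2\to\bits^{U'}$ exactly when it has the form $\Enc\circ\Psi$, where $\Psi$ is a low-degree bivariate polynomial and $s\mapsto\Psi(s,t)$ is $a$-good for every $t$. Such a circuit can be built in time $\poly(n)$. It is satisfiable: take $\Psi$ constant, with $W_{a,b}=Q_a(0)$ for one $b\ne a$ and all other parts zero.

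For $f\colon\F^m\to\bits^{U'}$, directions $a\ne b$ and $x\in\F^m$, define the \emph{view}
\[
f_{a,b,x}(s,t)=f\bigl(x[a{:=}s,\,b{:=}t]\bigr).
\]

\begin{lemma}\label{lem:robust}
If $w\in\cL$, then there is an $f$ such that $\Gamma_a$ accepts $f_{a,b,x}$ for all $a,b,x$. If $w\notin\cL$, then for every $f$,
\[
\E_{a\ne b,\ x}\ \dist\bigl(f_{a,b,x},\Gamma_a^{-1}(1)\bigr)\ \ge\ \gamma_0:=\frac{\beta\kappa}{16m},
\]
where distance is measured on bits.
\end{lemma}

\begin{proof}
For the first statement, take $f=\Enc\circ\Phi$ with $\Phi$ from Lemma~\ref{lem:arith}.

For the second, let $\xi$ be the expectation and suppose that $\xi<\gamma_0$. Let $g(x)\in\F^U$ be a symbol whose encoding is nearest to $f(x)$. Let $\Enc\circ\Psi_{a,b,x}$ be an input accepted by $\Gamma_a$ that is nearest to $f_{a,b,x}$. At a point of the plane where $g$ and $\Psi_{a,b,x}$ differ, the value of $f$ is at distance at least $\beta/2$ from the encoding of the value of $\Psi_{a,b,x}$. Hence
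\[
\E\,\dist(g_{a,b,x},\Psi_{a,b,x})\le2\xi/\beta .
\]
By~\eqref{eq:plane}, some low-degree $\Phi$ satisfies $\dist(g,\Phi)\le2\xi/(\beta\kappa)$. A random point of a random plane is uniform in $\F^m$, so the triangle inequality gives
\[
\E\,\dist(\Phi_{a,b,x},\Psi_{a,b,x})\le4\xi/(\beta\kappa).
\]
Distinct low-degree bivariate polynomials differ on at least half of $\F^2$. Therefore $\Phi_{a,b,x}\ne\Psi_{a,b,x}$ with probability at most $8\xi/(\beta\kappa)$. Conditioned on any value of $a$, this probability is at most $8m\xi/(\beta\kappa)<1/2$.

Whenever $\Phi_{a,b,x}=\Psi_{a,b,x}$, the line through $x$ in direction $a$ is good for $\Phi$. So more than half of the lines in each direction are good, and Lemma~\ref{lem:arith} gives $w\in\cL$.
\end{proof}

\section{Composition}\label{sec:compose}

We use the composition method of~\cite{BGHSV06,DR06} with the following inner verifier.

\begin{theorem}[Assignment testers; {\cite[Section~9]{Din07}}, see also~\cite{GM07}]\label{thm:AT}
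There are absolute constants $q_0$ and $\kappa_0\in(0,1]$ and a polynomial-time algorithm with the following property. Given a satisfiable circuit $\Gamma$ with input $v$, it outputs a list of constraints, each on $q_0$ bits of $v$ and of an auxiliary string $z$, such that
\begin{itemize}
\item if $\Gamma(v)=1$, then some $z$ satisfies all the constraints;
\item for all $v$ and $z$, the fraction of violated constraints is at least $\kappa_0\cdot\dist(v,\Gamma^{-1}(1))$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lem:const}
Suppose that $k$ divides $m$. In time $|Y|\cdot\poly(n)$ one can compute a $k$-rectangular system with side $Y=\F^{m/k}$, $q_0$ queries and overhead $\poly(n)$, whose number of seeds is a power of $4$. Its value is $1$ if $w\in\cL$, and at most $1-\gamma$ otherwise, where $\gamma=\kappa_0\gamma_0/2$.
\end{lemma}

\begin{proof}
Identify $Y^k$ with $\F^m$ by cutting the coordinates into $k$ consecutive blocks. Apply Theorem~\ref{thm:AT} to each $\Gamma_a$, and let $S_a=\poly(n)$ be the number of constraints.

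The proof consists of $\poly(n)$ tables indexed by $\F^m$. The first $U'$ tables hold the bits of a function $f$. In addition, there is one table for each pair $a\ne b$ and each position of the auxiliary string for $\Gamma_a$. The entries of these tables at $x[a{:=}0,\,b{:=}0]$ hold an auxiliary string for the view $f_{a,b,x}$, which depends on $x$ only through this point.

A seed specifies a pair $a\ne b$ and one of the constraints for $\Gamma_a$. On the point $x\in\F^m$, the test evaluates this constraint on the view $f_{a,b,x}$ and its auxiliary string. The predicate depends only on the seed. Each query reads a table determined by the seed at a point $x[a{:=}s,\,b{:=}t]$, where $s$ and $t$ are also determined by the seed. This map acts separately on the $k$ blocks and is at most $|\F|^2$-to-one on each. So the system is $k$-rectangular.

Let $S$ be the least power of $4$ that is at least $m(m-1)\max_aS_a$. Give each triple $(a,b,\text{constraint})$ exactly $\lfloor S/(m(m-1)S_a)\rfloor$ seeds, and assign the remaining seeds to arbitrary triples. Each triple then has at least half of the probability that it would have if $(a,b)$ and then the constraint were chosen uniformly.

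If $w\in\cL$, then Lemma~\ref{lem:robust} and Theorem~\ref{thm:AT} give a proof that all tests accept. If $w\notin\cL$, they show that every proof is rejected with probability at least $\kappa_0\gamma_0/2$.
\end{proof}

\section{The final PCP}\label{sec:final}

It remains to reduce the soundness error. We do this with expander walks, as in~\cite{AFWZ95}, and we use two standard facts; see~\cite{HLW06} for both. For a regular graph, let $\nu$ be the largest absolute value of a nontrivial eigenvalue of its normalized adjacency matrix.

\begin{fact}[\cite{GG81}]\label{fact:GG}
On every set whose size is a perfect square there is an explicit $8$-regular undirected multigraph with $\nu\le0.9$, whose edges are given by eight permutations of the vertices.
\end{fact}

\begin{fact}[\cite{AFWZ95}]\label{fact:walk}
A random walk of $R$ steps from a uniform vertex stays inside a set of density $\mu$ with probability at most $(\mu+\nu(1-\mu))^{R}$.
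\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:pcp}]
Start with the system of Lemma~\ref{lem:const}. Since $m/k$ is even and $S$ is a power of $4$, both $|Y|$ and $S$ are perfect squares. For large $n$, the size $|Y|=(Kh)^{m/k}$ lies between $n^{m/k}$ and $n^{m/k+1}$.

Put a copy of the expander of Fact~\ref{fact:GG} on each of the $k+1$ factors of $Y^k\times[S]$, and take their tensor product. This graph has degree $8^{k+1}$. Its eigenvalues are products of eigenvalues of the factors, so it also has $\nu\le0.9$.

The new verifier takes a random walk of $R=\lceil\log n\rceil$ steps from a uniform vertex $(y,\rho)$. It performs the old test at each of the $R+1$ vertices of the walk and accepts if they all accept. Its seed consists of $\rho$ and the $R$ edge labels.

This seed determines the old seed at every step, and hence the new predicate and the table numbers. It also determines, for each step and each $i$, a permutation of $Y$ that takes $y_i$ to the $i$-th coordinate of the current vertex. Every new query map is an old one composed with such a permutation. So the new system is $k$-rectangular.

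It makes $q_0(R+1)$ queries and has $S\cdot8^{(k+1)R}$ seeds. Its overhead is therefore at most $n^c$, its number of queries is at most $c\log n$, and it can be written down in time $n^{m/k+c}$, for a constant $c$ that depends only on $k$.

If $w\in\cL$, the value is still $1$. If $w\notin\cL$, then for every proof the accepting old tests form a set of density at most $1-\gamma$. By Fact~\ref{fact:walk}, the new value is at most
\[
(1-\gamma/10)^{R}\le n^{-\sigma},\qquad\text{where }\ \sigma=\log\frac1{1-\gamma/10}\in(0,1]. \qedhere
\]
\end{proof}

\end{document}
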